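\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of global well-posedness for defocusing
mass and energy critical stochastic nonlinear Schr\"odinger equations}
\bigskip

Claude. Autonomous unpublished manuscript
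\end{center}
\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.}
We give a short proof of D.~Zhang's global well-posedness theorem for the
defocusing mass-critical and energy-critical Schr\"odinger equations with linear
multiplicative noise. The solution is built at once on the whole time interval, as
the limit of a scheme that alternates the deterministic flow with the flow of the
noise. No stochastic local theory, rescaling transformation or pseudo-differential
calculus is used, and the pathwise stability estimates all come from one scalar
Gronwall inequality. The proof needs only bounded Lipschitz noise profiles, and it
removes the energy bound that was assumed in dimensions $d>6$.}
\end{quote}

\section{Introduction}

The subject of this paper is the defocusing equation
\begin{equation}\label{SNLS}
 i\,dX=\Delta X\,dt-F(X)\,dt-i\mu X\,dt+i\sum_{k=1}^N XG_k\,d\beta_k,
 \qquad X(0)=X_0,
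\end{equation}
on $\R^d$, where $F(z)=|z|^{\alpha-1}z$ and $\mu=\frac12\sum_{k=1}^N|G_k|^2$.
The $\beta_k$ are independent real Brownian motions with respect to a normal
filtration $(\mathscr F_t)$. The coefficients $G_k(t,x)=g_k(t)\phi_k(x)$ are
complex valued, so mass need not be conserved. We treat the two critical powers
together and label them by the regularity $j$ of the data:
\begin{align*}
 j&=0:\quad \alpha=1+\tfrac4d,\quad d\ge1\quad\text{(mass-critical)},\\
 j&=1:\quad \alpha=1+\tfrac4{d-2},\quad d\ge3\quad\text{(energy-critical)}.
\end{align*}

For subcritical powers, global solutions were constructed by de Bouard and
Debussche \cite{BD99,BD03}, by Barbu, R\"ockner and Zhang \cite{BRZ14,BRZ16} and by
Hornung \cite{H18}. At a critical power, a bound on the mass or energy does not
suffice, and a space-time norm has to be controlled. Without noise this was done by
Dodson \cite{D12,D16a,D16b} for $j=0$. For $j=1$ it was done by Colliander, Keel,
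Staffilani, Takaoka and Tao \cite{CKSTT08}, Ryckman and Visan \cite{RV07} and Visan
\cite{V07}.

Zhang \cite{Z} carried these theorems over to \eqref{SNLS}, assuming an a priori
energy bound when $j=1$ and $d>6$. His proof starts from a local solution and an
It\^o formula for its Hamiltonian. It then removes the noise by rescaling
transformations on random time intervals. This creates lower order terms with
variable coefficients, which are handled by pseudo-differential calculus, local
smoothing and three stability theorems.

A second line of work keeps the free Laplacian and regards the stochastic
convolution as a perturbation of the deterministic equation. Fan and Xu \cite{FX21}
did this for $j=0$, $d=1$ and conservative noise. Oh and Okamoto \cite{OO20} did it
for additive noise, with $d\le6$ if $j=1$. Recently Liu, Xu, Yang and Zhang
\cite{LXYZ26} treated $j=1$, $d=3$ for conservative jump noise with bounded
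Lipschitz profiles, using the martingale that appears in the interaction
representation. See also \cite{MR26} for a local theory when $j=1$ and $3\le d\le5$.
For multiplicative noise these works begin by solving a truncated equation. In
\cite{LXYZ26} the energy identity then needs an approximation argument of its own,
and the solution is continued past its supposed lifetime.

We keep the perturbative idea of this second line and dispense with the truncation,
the energy identity for the solution, and the continuation argument. Our
approximate solutions follow the deterministic equation exactly, except for jumps at
dyadic times. They are therefore global, and their energy changes only through a
linear equation that contains no Laplacian. A pathwise estimate bounds their
Strichartz norms, and an estimate in $L^2$ shows that they converge. The only deep
input is the deterministic Theorem~\ref{thm-det}, on which \cite{Z} also rests. In
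particular, no stability theorem is quoted.

Several of the ingredients are known. The splitting scheme, and the remark that its
energy is governed by the linear step, appear in the numerical analysis of the
one-dimensional cubic equation by Cui, Hong, Liu and Zhou \cite{CHLZ19}, where the
exact solution is given in advance. Lemma~\ref{lem-chain} is a H\"older version of
the embedding $V^p\subset U^q$ of Koch and Tataru \cite{KoT05}.
Lemma~\ref{lem-type2} is a stochastic Strichartz estimate of the kind found in
\cite{BM14}. Lemma~\ref{lem-crit} rests on the idea of Tao and Visan \cite{TV05}
(see also \cite{KV13}) of measuring a difference of solutions in a critical norm
with few derivatives. We carry it out with finite differences and the exponents of
Cazenave and Weissler \cite{CW90}. Our contribution is to combine these into a
direct construction at the critical powers, through Proposition~\ref{prop-path}.

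\medskip
\noindent{\bf Notation.}
We write $|\cdot|_r$ for the norm of $L^r(\R^d)$, $H^0=L^2$, and
$|f|_{H^a_{-1}}=|\jp{x}^{-1}\jp{\nabla}^af|_2$. A pair $(q,r)\in[2,\infty]^2$ is a
\emph{Strichartz pair} if $\frac2q=d(\frac12-\frac1r)$ and
$(d,q,r)\ne(2,2,\infty)$. The time exponent always comes first. We put
\[
 S(t)=e^{-it\Delta},\qquad
 \Gamma_{t_0}f(t)=i\int_{t_0}^tS(t-s)f(s)\,ds,\qquad \Gamma=\Gamma_0 .
\]
For a function $M$ of time, $SM$ denotes $t\mapsto S(t)M(t)$.

Let $\gamma=\alpha+1$, let $(\gamma,\rho)$ be a Strichartz pair, and let
$\frac1m=\frac1\rho-\frac jd$. Thus $\gamma=\rho=m=2+\frac4d$ if $j=0$, and
$(\gamma,\rho,m)=(\frac{2d}{d-2},\frac{2d^2}{d^2-2d+4},\frac{2d^2}{(d-2)^2})$ if
$j=1$. In both cases $W^{j,\rho}\subset L^m$, $H^1\subset L^\rho\cap L^\gamma$ and
\begin{equation}\label{expo}
 \frac1{\rho'}=\frac{\alpha-1}m+\frac1\rho,\qquad \frac1{\gamma'}=\frac\alpha\gamma .
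\end{equation}
Fix a Strichartz pair $(q_*,r_*)$ with $2<q_*<\gamma$ and $r_*<\infty$, and set
\[
 Z(I)=L^\gamma(I;L^m),\qquad
 \cS^a(I)=L^\infty(I;H^a)\cap L^{q_*}(I;W^{a,r_*}),\quad a=0,1 .
\]
By H\"older's inequality, the norm of $\cS^a(I)$ controls that of $L^q(I;W^{a,r})$
for every Strichartz pair with $q\ge q_*$. Hence $\cS^j(I)$ controls $Z(I)$.
Constants may depend on $d$, $T$, $X_0$, the exponents and the bounds in (H) below.
They never depend on $\omega$, on the interval $I\subset[0,T]$ or on the
approximation index $n$. Constants written $C(L)$ are nondecreasing in $L$.

\section{Formulation of the main result}

The notion of solution is that of \cite{Z}.

\begin{definition}\label{def}
An $H^j$-solution of \eqref{SNLS} on $[0,T]$ is an adapted process $X$ such that,
almost surely, $X\in C([0,T];H^j)$, $|X|^\alpha\in L^1(0,T;H^{-1})$, and the
integrated form of \eqref{SNLS} holds in $H^{j-2}$ at all times.
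\end{definition}

Our hypothesis on the noise is the following.
\begin{itemize}
\item[(H)] For $1\le k\le N$, $\phi_k\in W^{1,\infty}(\R^d;\mathbb C)$, and $g_k$ is
a real predictable process in $L^\infty(\Omega\times[0,T])$ for every $T<\infty$.
\end{itemize}

\begin{theorem}[Global well-posedness]\label{thm-main}
Assume {\rm(H)}, and let $0<T<\infty$.

$(i)$ Let $\alpha=1+\frac4d$, $d\ge1$ and $X_0\in L^2$. Then \eqref{SNLS} has an
$L^2$-solution $X$ on $[0,T]$ such that, for all $p\ge1$ and all Strichartz pairs
$(q,r)$,
\[
 \E\|X\|^p_{C([0,T];L^2)}<\infty,\qquad
 X\in L^q(0,T;L^r)\cap L^2(0,T;H^{1/2}_{-1})\quad\text{a.s.}
\]
It is the only $L^2$-solution with paths in $L^{2+\frac4d}((0,T)\times\R^d)$.

$(ii)$ Let $\alpha=1+\frac4{d-2}$, $d\ge3$ and $X_0\in H^1$. Then \eqref{SNLS} has a
unique $H^1$-solution $X$ on $[0,T]$. For all $p\ge1$ and all Strichartz pairs
$(q,r)$,
\begin{gather*}
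 \E\|X\|^p_{C([0,T];H^1)}+\E\|X\|^p_{L^{\frac{2d}{d-2}}((0,T)\times\R^d)}<\infty,\\
 X\in L^q(0,T;W^{1,r})\cap L^2(0,T;H^{3/2}_{-1})\quad\text{a.s.}
\end{gather*}
\end{theorem}

\begin{remark}\rm
Theorem~\ref{thm-main} contains the main result of \cite{Z} (Theorem~2.4 of the
2018 version). There $\phi_k$ is smooth and its derivatives of positive order are
$o(|x|^{-2})$. Integrating $\nabla\phi_k$ along rays shows that this implies (H).
The a priori bound assumed there for $d>6$ is now a conclusion. In $(i)$,
uniqueness refers to solutions with finite Strichartz norm, as in the local theory
on which \cite{Z} relies. The scattering and support theorems of \cite{Z} are not
discussed here.
\end{remark}

We outline the proof. Put $G_0=-\mu$ and $\beta_0(t)=t$. By (H), multiplication by
$G_k$, $0\le k\le N$, is bounded on $L^2$ and on $H^1$, uniformly in
$(\omega,t)\in\Omega\times[0,T]$. Define
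\[
 \cM X(t)=X_0+\sum_{k=0}^N\int_0^tS(-s)(G_kX)(s)\,d\beta_k(s).
\]
Test against $S(t)\varphi$, with $\varphi$ a Schwartz function, and apply It\^o's
product rule. This shows, as usual, that the equation in Definition~\ref{def} is
equivalent to
\begin{equation}\label{mild}
 X=S\cM X+\Gamma F(X).
\end{equation}
A bound on the mass or energy makes $\cM X$ H\"older continuous in $H^j$, of every
order below $\frac12$. Time regularity of this order is enough to make the
contribution of the noise small in $\cS^j$ on short intervals. On each such
interval $X$ then stays close to a deterministic solution, whose $Z$-norm is
bounded in terms of its mass or energy. We apply this reasoning to the splitting
scheme, for which existence and the energy bound are immediate.

Section~\ref{sec-pre} collects the linear estimates and the deterministic theorem.
Section~\ref{sec-sta} proves the pathwise bound, and Section~\ref{sec-gwp} proves
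Theorem~\ref{thm-main} with uniqueness in $Z(0,T)$. The Appendix removes this
restriction on the uniqueness class when $j=1$.

\section{Preliminaries}\label{sec-pre}

\subsection{Deterministic results}

We use the dispersive and Strichartz estimates \cite{C03,KT98}. For Strichartz
pairs $(q,r)$, $(\tilde q,\tilde r)$ and $I=[t_0,t_1)$,
\begin{gather}
 |S(t)f|_\rho\le C|t|^{-2/\gamma}|f|_{\rho'},\label{disp}\\
 \|S(\cdot)f\|_{L^q(\R;L^r)}\le C|f|_2,\qquad
 \|\Gamma_{t_0}g\|_{L^q(I;L^r)}\le C\|g\|_{L^{\tilde q'}(I;L^{\tilde r'})},
 \label{stri}
\end{gather}
and $\Gamma_{t_0}g$ is continuous in $L^2$ on the closure of $I$. The following
local smoothing estimates serve only to obtain the last regularity statements of
the theorem:
\begin{equation}\label{smooth}
 \|S(\cdot)f\|_{L^2(0,T;H^{1/2}_{-1})}\le C|f|_2,\qquad
 \|\Gamma g\|_{L^2(0,T;H^{1/2}_{-1})}\le C\|g\|_{L^{\gamma'}(0,T;L^{\rho'})}.
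\end{equation}
The first follows from the bound
$\||\partial_1|^{1/2}S(t)f\|_{L^\infty_{x_1}L^2_{t,x_2,\dots,x_d}}\le C|f|_2$ of
\cite{KPV91}, used in each coordinate direction. The second follows from the first,
the dual of the homogeneous estimate in \eqref{stri}, and the Christ--Kiselev lemma
\cite{CK01}, because $\gamma'<2$.

On $H^1$ we consider the mass, and the mass plus twice the Hamiltonian:
\[
 E_0(f)=|f|_2^2,\qquad
 E_1(f)=|f|_2^2+|\nabla f|_2^2+\tfrac2{\alpha+1}|f|_{\alpha+1}^{\alpha+1}.
\]

\begin{theorem}[\cite{D12,D16a,D16b} for $j=0$; \cite{CKSTT08,RV07,V07} for $j=1$]
\label{thm-det}
There is a nondecreasing function $B$ with the following property. For each
$v_0\in H^j$, the equation $v=S(\cdot)v_0+\Gamma F(v)$ has a unique solution
$v(t)=\Phi_t(v_0)$ in $C([0,\infty);H^j)\cap\cS^j(0,\infty)$, and
\[
 \|v\|_{Z(0,\infty)}\le B(|v_0|_{H^j}).
\]
If $v_0\in H^1$, then for either value of $j$ the solution is continuous in $H^1$
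and conserves $E_0$ and $E_1$.
\end{theorem}

The cited papers state the bound for the norm of $L^{(\alpha-1)(d+2)/2}_{t,x}$. For
the standard passage to the other Strichartz norms, persistence of regularity and
the conservation laws, see \cite[Section~3]{TVZ07} and \cite{C03}.

\subsection{A Gronwall inequality}

\begin{lemma}\label{lem-gron}
Let $I=[t_0,t_1)$ and $\gamma\le q<\infty$. Suppose that $y,f\in L^q(I)$ and
$a\in L^\gamma(I)$ are nonnegative, that $\|a\|_{L^\gamma(I)}\le L$, and that
\[
 y(t)\le f(t)+\int_{t_0}^t(t-s)^{-2/\gamma}a(s)^{\alpha-1}y(s)\,ds
 \quad\text{for a.e. }t\in I.
\]
Then $\|y\|_{L^q(I)}\le C(L)\|f\|_{L^q(I)}$.
\end{lemma}

\pf
Put $\frac1{\tilde q}=\frac1q+\frac{\alpha-1}\gamma=\frac1q+1-\frac2\gamma<1$. By
the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/\gamma}$ maps
$L^{\tilde q}(\R)$ to $L^q(\R)$, with norm $C_0$ say. Cut $I$ into at most $C(L)$
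consecutive intervals on each of which $C_0\|a\|_{L^\gamma}^{\alpha-1}\le\frac12$.
Let $y_l$ be the $L^q$-norm of $y$ on the union of the first $l$ of them, with
$y_0=0$. H\"older's inequality gives
$y_l\le\|f\|_{L^q(I)}+C_0L^{\alpha-1}y_{l-1}+\frac12y_l$. Absorb the last term and
iterate.
\eop

\subsection{Strichartz estimates for H\"older paths and It\^o integrals}

Let $\delta_n=2^{-n}T$. For a function $M$ on $[0,T]$ and $t<T$, put
\[
 M^{(n)}(t)=M(\delta_n\lfloor t/\delta_n\rfloor),\qquad M^{(\infty)}(t)=M(t).
\]

\begin{lemma}\label{lem-chain}
Let $(q,r)$ be a Strichartz pair, $\frac1q<\kappa<\frac12$, and
$M\in C^\kappa([0,T];L^2)$. For $l\in\mathbb N\cup\{0\}$ and $l\le n\le\infty$,
\[
 \|S(M^{(n)}-M^{(l)})\|_{L^q(0,T;L^r)}
 \le C\,2^{-l(\kappa-\frac1q)}\|M\|_{C^\kappa([0,T];L^2)}.
\]
In particular, $\|SM^{(n)}\|_{L^q(0,T;L^r)}\le C\|M\|_{C^\kappa([0,T];L^2)}$ for all
$n\le\infty$. The same holds with $W^{1,r}$ and $H^1$ in place of $L^r$ and $L^2$.
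\end{lemma}

\pf
The function $M^{(l+1)}-M^{(l)}$ is constant on each of $2^{l+1}$ intervals, and
its values have $L^2$-norm at most $C2^{-l\kappa}\|M\|_{C^\kappa}$. Applying
\eqref{stri} on each of these intervals gives
\[
 \|S(M^{(l+1)}-M^{(l)})\|_{L^q(0,T;L^r)}\le C2^{l/q}2^{-l\kappa}\|M\|_{C^\kappa}.
\]
Sum this geometric series. When $n=\infty$, use also that $M^{(n)}\to M$ uniformly
in $L^2$. The second claim is the case $l=0$, since $M^{(0)}$ is constant. For the
last claim, apply the result to $\nabla M$.
\eop

\begin{lemma}\label{lem-kol}
Let $H$ be $L^2$ or $H^1$, let $0<\kappa<\frac12-\frac2p$, and let
$M(t)=\sum_{k=0}^N\int_0^tf_k\,d\beta_k$ with progressively measurable $H$-valued
$f_k$. Then
\[
 \E\|M\|_{C^\kappa([0,T];H)}^p\le CA,\qquad A:=\sum_{k=0}^N\E\int_0^T|f_k|_H^p\,ds .
\]
\end{lemma}

\pf
The Burkholder--Davis--Gundy and H\"older inequalities give
$\E|M(t)-M(s)|_H^p\le CA|t-s|^{\frac p2-1}$. Now apply Kolmogorov's criterion.
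\eop

The time exponent $q=2$ is not covered by Lemma~\ref{lem-chain}. For it we use the
next lemma.

\begin{lemma}\label{lem-type2}
Let $\cB=H^{1/2}_{-1}$, or let $\cB=L^{2d/(d-2)}$ with $d\ge3$. For progressively
measurable $L^2$-valued $f_k$,
\[
 \E\int_0^T\Big|\sum_{k=0}^N\int_0^tS(t-s)f_k(s)\,d\beta_k(s)\Big|_\cB^2dt
 \le C\sum_{k=0}^N\E\int_0^T|f_k|_2^2\,ds .
\]
\end{lemma}

\pf
Hilbert spaces and $L^r$, $2\le r<\infty$, have martingale type $2$, so that
$\E|\int_0^tg\,d\beta_k|_\cB^2\le C\E\int_0^t|g|_\cB^2\,ds$; see \cite{Br95}. For
$k=0$ this is the Cauchy--Schwarz inequality. Take $g(s)=S(t-s)f_k(s)$, integrate
in $t$ and exchange the two time integrals. Then use \eqref{stri} or \eqref{smooth}.
\eop

From now on we fix $\kappa\in(\frac1{q_*},\frac12)$, so that Lemma~\ref{lem-chain}
applies to the norms of $\cS^0$ and $\cS^j$.

\section{Stability}\label{sec-sta}

This section is deterministic. On an interval $I=[t_0,t_1)$ we compare two functions
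$u,v\in Z(I)\cap L^\gamma(I;L^\rho)$ that satisfy
\begin{equation}\label{pair}
 u=\psi+\Gamma_{t_0}F(u),\qquad v=\chi+\Gamma_{t_0}F(v),
\end{equation}
and we write $w=u-v$. Regard $F$ as a map of $\R^2$, and put
$\sigma=\min(1,\alpha-1)$. Then
\begin{equation}\label{Fprime}
 |F'(z)|\le C|z|^{\alpha-1},\qquad
 |F'(z)-F'(\tilde z)|\le C(|z|+|\tilde z|)^{\alpha-1-\sigma}|z-\tilde z|^\sigma .
\end{equation}
By \eqref{expo} and H\"older's inequality,
\begin{equation}\label{Fholder}
 |F(u)-F(v)|_{\rho'}\le C(|u|_m+|v|_m)^{\alpha-1}|w|_\rho,\qquad
 |\nabla F(u)|_{\rho'}\le C|u|_m^{\alpha-1}|\nabla u|_\rho .
\end{equation}

\subsection{Estimates in $L^2$ and persistence of regularity}

\begin{lemma}\label{lem-lip}
Assume \eqref{pair} and $\|u\|_{Z(I)},\|v\|_{Z(I)}\le L$. Then:
\begin{itemize}
\item[$(a)$] $\|u-v\|_{\cS^0(I)}\le C(L)\|\psi-\chi\|_{\cS^0(I)}$;
\item[$(b)$] if $u\in\cS^j(I)$, then $\|u\|_{\cS^j(I)}\le C(L)\|\psi\|_{\cS^j(I)}$.
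\end{itemize}
\end{lemma}

\pf
By \eqref{disp} and \eqref{Fholder}, Lemma~\ref{lem-gron} applies with $q=\gamma$,
$y=|w|_\rho$, $f=|\psi-\chi|_\rho$ and $a=C(|u|_m+|v|_m)$. It gives
$\|w\|_{L^\gamma(I;L^\rho)}\le C(L)\|\psi-\chi\|_{\cS^0(I)}$. By \eqref{Fholder}
and \eqref{expo}, $F(u)-F(v)$ obeys the same bound in $L^{\gamma'}(I;L^{\rho'})$,
and $(a)$ follows from \eqref{stri}. For $(b)$, take $v=\chi=0$. If $j=1$, repeat
the argument for $\nabla u=\nabla\psi+\Gamma_{t_0}\nabla F(u)$.
\eop

\subsection{The estimate in the critical norm}

\begin{lemma}\label{lem-crit}
There is $\theta\in(0,1]$ such that, if \eqref{pair} holds and
$\|u\|_{\cS^j(I)},\|v\|_{\cS^j(I)}\le L$, then
\[
 \|u-v\|_{Z(I)}\le C(L)\|\psi-\chi\|_{\cS^j(I)}^\theta .
\]
\end{lemma}

\pf
For $j=0$ this is Lemma~\ref{lem-lip}$(a)$, with $\theta=1$. Let $j=1$. Put
$\eta=\frac5{2d}$ and $q=4d$, and let $(q,r)$ be a Strichartz pair. For all $d\ge3$,
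\begin{equation}\label{expo2}
 0<\eta<\sigma,\qquad q>\gamma,\qquad
 \frac dr-\frac d\rho=\frac2\gamma-\frac2q=1-\eta .
\end{equation}
Write $D_hf=f(\cdot+h)-f$ and $[f]_b=\sup_{h\ne0}|h|^{-\eta}|D_hf|_b$. Let
$P_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood--Paley projections. We have
\begin{equation}\label{besov}
 |P_\lambda f|_\rho\le C\lambda^{-\eta}[f]_\rho,\qquad [f]_\rho\le C|\nabla f|_r .
\end{equation}
The first inequality holds because the kernel of $P_\lambda$ has mean zero. For the
second, Bernstein's inequality and \eqref{expo2} give
$|D_hP_\lambda f|_\rho\le C\min(1,\lambda|h|)\lambda^{-\eta}|\nabla f|_r$, and we
sum over $\lambda$.

\smallskip
{\bf Step 1.} Put $a=|\nabla u|_\rho+|\nabla v|_\rho$. We claim that, at each time,
\begin{equation}\label{product}
 [F(u)-F(v)]_{\rho'}\le Ca^{\alpha-1}[w]_\rho .
\end{equation}
Write $F(u)-F(v)=Aw$ with $A=\int_0^1F'(v+\vartheta w)\,d\vartheta$. Then
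\[
 D_h(Aw)=A(\cdot+h)D_hw+(D_hA)w .
\]
By Sobolev's inequality, $|A|_{m/(\alpha-1)}\le Ca^{\alpha-1}$. So the first term
has $L^{\rho'}$-norm at most $Ca^{\alpha-1}|h|^\eta[w]_\rho$, and also
\[
 |(D_hA)P_\lambda w|_{\rho'}\le Ca^{\alpha-1}|P_\lambda w|_\rho .
\]
Next, $|D_hu|_\rho+|D_hv|_\rho\le|h|a$. Hence \eqref{Fprime} gives
$|D_hA|_b\le Ca^{\alpha-1}|h|^\sigma$, where
\[
 \frac1b=\frac{\alpha-1-\sigma}m+\frac\sigma\rho=\frac{\alpha-1}m+\frac\sigma d .
\]
Put $\frac1{\tilde\rho}=\frac1\rho-\frac\sigma d>0$, so that
$\frac1b+\frac1{\tilde\rho}=\frac1{\rho'}$. The inequalities of H\"older and
Bernstein yield
\[
 |(D_hA)P_\lambda w|_{\rho'}\le Ca^{\alpha-1}|h|^\sigma|P_\lambda w|_{\tilde\rho}
 \le Ca^{\alpha-1}(\lambda|h|)^\sigma|P_\lambda w|_\rho .
\]
Combining the two bounds with \eqref{besov} and $0<\eta<\sigma$, we obtain
\[
 |(D_hA)w|_{\rho'}
 \le Ca^{\alpha-1}[w]_\rho\sum_\lambda\min(1,\lambda|h|)^\sigma\lambda^{-\eta}
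 \le Ca^{\alpha-1}|h|^\eta[w]_\rho .
\]
This proves \eqref{product}.

\smallskip
{\bf Step 2.} The function $y(t)=[w(t)]_\rho$ belongs to $L^q(I)$ by \eqref{besov},
and $\|a\|_{L^\gamma(I)}\le CL$. Since $D_h$ commutes with $S(t)$, \eqref{disp} and
\eqref{product} give
\[
 y(t)\le[\psi(t)-\chi(t)]_\rho+C\int_{t_0}^t(t-s)^{-2/\gamma}a(s)^{\alpha-1}y(s)\,ds .
\]
By Lemma~\ref{lem-gron} and \eqref{besov},
$\|y\|_{L^q(I)}\le C(L)\|\psi-\chi\|_{\cS^1(I)}$.

\smallskip
{\bf Step 3.} Put $\nu=\frac2{q_*}-\frac2\gamma=\frac d\rho-\frac d{r_*}>0$. Since
$r_*<\frac{2d}{d-2}<m$, Bernstein's inequality gives
\[
 |P_\lambda w|_m\le C\min\big(\lambda^{1-\eta}y,\ \lambda^{-\nu}|\nabla w|_{r_*}\big).
\]
Summing over $\lambda$, we get $|w|_m\le Cy^\theta|\nabla w|_{r_*}^{1-\theta}$ with
$\theta=\frac\nu{\nu+1-\eta}$. By \eqref{expo2},
$\frac\theta q+\frac{1-\theta}{q_*}=\frac1\gamma$. H\"older's inequality in time
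therefore gives $\|w\|_{Z(I)}\le C\|y\|_{L^q(I)}^\theta L^{1-\theta}$, and Step~2
completes the proof.
\eop

\subsection{The pathwise bound}

\begin{proposition}\label{prop-path}
Let $n\in\mathbb N$, $M\in C^\kappa([0,T];H^j)$ and $u\in\cS^j(0,T)$. Suppose that
\[
 u=SM^{(n)}+\Gamma F(u)\ \text{ on }[0,T),\qquad
 \sup_{t<T}|u(t)|_{H^j}+\|M\|_{C^\kappa([0,T];H^j)}\le K .
\]
Then $\|u\|_{\cS^j(0,T)}\le C(K)$, with a constant independent of $n$.
\end{proposition}

\pf
Let $l\in\mathbb N$, and let $I=[t_0,t_0+\delta_l)$ be one of the $2^l$ dyadic
subintervals of $[0,T)$. For $t\in I$ we have $M^{(n)}(t_0)=M^{(n\wedge l)}(t)$.
Hence \eqref{pair} holds on $I$ with
\[
 v(t)=\Phi_{t-t_0}(u(t_0)),\qquad \chi(t)=S(t-t_0)u(t_0),\qquad
 \psi=\chi+S(M^{(n)}-M^{(n\wedge l)}).
\]
By Theorem~\ref{thm-det}, \eqref{stri} and Lemma~\ref{lem-chain},
\[
 \|v\|_{Z(I)}\le B(K),\qquad \|\chi\|_{\cS^j(I)}\le CK,\qquad
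 \|\psi-\chi\|_{\cS^j(I)}\le CK2^{-l(\kappa-\frac1{q_*})}.
\]
Suppose that $\|u\|_{Z(I)}>B(K)+1$. Then $\|u\|_{Z(J)}=B(K)+1$ for some
$J=[t_0,t_1)\subset I$. By Lemma~\ref{lem-lip}$(b)$, the $\cS^j(J)$-norms of $u$
and $v$ are at most $C(K)$. So Lemma~\ref{lem-crit} gives
\[
 1\le\|u-v\|_{Z(J)}\le C(K)\,2^{-l\theta(\kappa-\frac1{q_*})}.
\]
This is false for a large $l$ depending only on $K$. For that $l$ we conclude that
$\|u\|_{Z(0,T)}\le2^l(B(K)+1)$. Finally, $\|SM^{(n)}\|_{\cS^j(0,T)}\le CK$ by
Lemma~\ref{lem-chain}, and we apply Lemma~\ref{lem-lip}$(b)$ on $[0,T)$.
\eop

\section{Global well-posedness}\label{sec-gwp}

In this section, function spaces are taken over $(0,T)$ unless another interval is
shown. The moment exponent $p$ is any number with $0<\kappa<\frac12-\frac2p$.
Smaller moments follow by H\"older's inequality.

\subsection{The splitting scheme}

Choose $\xi_n\in H^1$ such that
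\begin{equation}\label{xi}
 \xi_n\to X_0\ \text{ in }H^j,\qquad \delta_n^{1/2}E_1(\xi_n)\to0 .
\end{equation}
If $j=1$, take $\xi_n=X_0$. If $j=0$, take any approximating sequence in $H^1$ and
repeat each term sufficiently many times.

Fix $n$, and put $t_l=l\delta_n$ and $X_n(0)=\xi_n$. For $l=0,\dots,2^n-1$ in turn,
define on $[t_l,t_{l+1})$
\begin{align*}
 X_n(t)&=\Phi_{t-t_l}(X_n(t_l)),\\
 Y_n(t)&=X_n(t_{l+1}-)+\sum_{k=0}^N\int_{t_l}^tG_kY_n\,d\beta_k ,
\end{align*}
and then set $X_n(t_{l+1})=Y_n(t_{l+1}-)$.

By Lemma~\ref{lem-lip}$(a)$, $\Phi_t$ is $L^2$-continuous on bounded subsets of
$H^1$, so it is a Borel map of $H^1$. Therefore
$X_n(t_{l+1}-)=\Phi_{\delta_n}(X_n(t_l))$ is $\mathscr F_{t_l}$-measurable. The
equation for $Y_n$ is then a linear It\^o equation in $H^1$ with bounded
coefficients, and it has a unique continuous solution. Thus $X_n$ and $Y_n$ are
adapted, right-continuous $H^1$-valued processes on $[0,T)$. By
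Theorem~\ref{thm-det}, the paths of $X_n$ lie in $\cS^j$.

\begin{lemma}\label{lem-energy}
For $E=E_0$ and for $E=E_1$,
\[
 \E\sup_{t<T}\big(E(X_n(t))+E(Y_n(t))\big)^p\le CE(\xi_n)^p .
\]
\end{lemma}

\pf
Put $\cE(t)=E(Y_n(t))$. Since $\Phi$ conserves $E$, we have $E(X_n(t))=\cE(t_l)$ on
$[t_l,t_{l+1})$. For the same reason $\cE(0)=E(\xi_n)$, and $\cE$ has no jumps.

By \eqref{Fprime} and $H^1\subset L^{\alpha+1}$, the functional $E$ is $C^2$ on the
real Hilbert space $H^1$, with derivatives uniformly continuous on bounded sets.
Moreover,
\[
 |E'(f)[G_kf]|+|E''(f)[G_kf,G_kf]|\le CE(f).
\]
Apply It\^o's formula in $H^1$ \cite[Chapter~4]{DZ14} on each $[t_l,t_{l+1})$. It
gives $d\cE=\cE\sum_{k=0}^Nc_k\,d\beta_k$ on $[0,T)$, with progressively measurable
coefficients $|c_k|\le C$. The Burkholder--Davis--Gundy and Gronwall inequalities
now give $\E\sup_t\cE^p\le C\cE(0)^p$.
\eop

\begin{lemma}\label{lem-approx}
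The processes $X_n$ satisfy
\begin{equation}\label{bounds}
 \sup_n\E\sup_{t<T}|X_n(t)|_{H^j}^p<\infty,\qquad
 \lim_{L\to\infty}\sup_n\PP(\|X_n\|_{\cS^j}>L)=0 .
\end{equation}
Moreover, $X_n=S\cM X_n+\Gamma F(X_n)+R_n$, where $\E\|R_n\|_{\cS^0}^p\to0$.
\end{lemma}

\pf
For $s\in[t_l,t_{l+1})$ write $\bar s=t_{l+1}$, and put
\[
 M_n(t)=\xi_n+\sum_{k=0}^N\int_0^tS(-\bar s)(G_kY_n)(s)\,d\beta_k(s).
\]
The jump of $X_n$ at $t_{l+1}$ equals $S(t_{l+1})(M_n(t_{l+1})-M_n(t_l))$. Between
jumps, $X_n$ solves the deterministic equation. Hence
\begin{equation}\label{duhamel}
 X_n=SM_n^{(n)}+\Gamma F(X_n)\quad\text{on }[0,T).
\end{equation}
The sequence $E_j(\xi_n)$ is bounded, and $|f|_{H^j}^2\le E_j(f)$. By Lemmas
\ref{lem-energy} and \ref{lem-kol}, the random variables
\[
 K_n=\sup_{t<T}|X_n(t)|_{H^j}+\|M_n\|_{C^\kappa([0,T];H^j)}
\]
are therefore bounded in $L^p(\Omega)$. Proposition~\ref{prop-path} gives
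$\|X_n\|_{\cS^j}\le C(K_n)$, and \eqref{bounds} follows.

By \eqref{duhamel},
\[
 R_n=S(M_n^{(n)}-M_n)+S(M_n-\cM X_n).
\]
By Lemma~\ref{lem-chain}, the first term has $\cS^0$-norm at most
$C2^{-n(\kappa-1/q_*)}K_n$. For the second we use
$|(S(t)-1)f|_2\le C|t|^{1/2}|f|_{H^1}$. For $s\in[t_l,t_{l+1})$, this bounds the
$L^2$-norm of the integrand $S(-\bar s)G_kY_n(s)-S(-s)G_kX_n(s)$ by
\[
 C\Big(\delta_n^{1/2}|Y_n(s)|_{H^1}+|Y_n(s)-Y_n(t_l)|_2
 +|X_n(t_{l+1}-)-X_n(s)|_2\Big).
\]
Each of these three terms has $L^p(\Omega)$-norm at most
$C\delta_n^{1/2}(1+E_1(\xi_n))$. For the first two, this follows from
Lemma~\ref{lem-energy} and the Burkholder--Davis--Gundy inequality. For the third,
note that between jumps
\[
 |\partial_tX_n|_{H^{-1}}\le C\big(|X_n|_{H^1}+|X_n|_{\alpha+1}^\alpha\big)
 \le C(1+E_1(X_n)),
\]
and use $|f|_2^2\le|f|_{H^{-1}}|f|_{H^1}$ together with Lemma~\ref{lem-energy}.
Lemmas \ref{lem-chain} and \ref{lem-kol} now yield
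\[
 \big(\E\|S(M_n-\cM X_n)\|_{\cS^0}^p\big)^{1/p}
 \le C|\xi_n-X_0|_2+C\delta_n^{1/2}(1+E_1(\xi_n)),
\]
which tends to zero by \eqref{xi}.
\eop

\subsection{Convergence and uniqueness}

\begin{lemma}\label{lem-cauchy}
Let $X,X'$ be progressively measurable, with paths in $L^\infty(0,T;H^j)\cap Z$.
Suppose that they satisfy \eqref{mild} with remainders $R$ and $R'$ added to the
right-hand side. Put $w=X-X'$ and
\[
 \Lambda(t)=\|X\|_{Z(0,t)}+\|X'\|_{Z(0,t)}+\|w\|_{L^p(0,t;L^2)} .
\]
Then, for all $L,\ve>0$,
\[
 \PP(\|w\|_{\cS^0}>\ve)\le\PP(\Lambda(T)\ge L)+C(L)\ve^{-p}\,\E\|R-R'\|_{\cS^0}^p .
\]
\end{lemma}

\pf
We may assume that the last expectation is finite. The process $\Lambda$ is
continuous and adapted, so $\tau=\inf\{t:\Lambda(t)\ge L\}\wedge T$ is a stopping
time. The paths of $X$ and $X'$ lie in $L^\gamma(0,T;L^\rho)$. Hence
Lemma~\ref{lem-lip}$(a)$ gives, pathwise,
\[
 \|w\|_{\cS^0(0,t\wedge\tau)}
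 \le C(L)\big(\|S(\cM X-\cM X')\|_{\cS^0(0,t\wedge\tau)}+\|R-R'\|_{\cS^0}\big).
\]
Up to time $t\wedge\tau$, the process $\cM X-\cM X'$ is unchanged if its integrands
are multiplied by $\mathbf 1_{[0,t\wedge\tau]}$. By Lemmas \ref{lem-chain} and
\ref{lem-kol},
\[
 f(t):=\E\|w\|^p_{\cS^0(0,t\wedge\tau)}
 \le C(L)\Big(\E\int_0^{t\wedge\tau}|w|_2^p\,ds+\E\|R-R'\|_{\cS^0}^p\Big).
\]
The first term in parentheses is bounded, by the definition of $\tau$, and it is at
most $\int_0^tf(s)\,ds$. Gronwall's inequality gives
$f(T)\le C(L)\E\|R-R'\|^p_{\cS^0}$. Since $\tau=T$ when $\Lambda(T)<L$, Chebyshev's
inequality completes the proof.
\eop

\noindent{\bf Proof of Theorem \ref{thm-main}.}

{\bf Step 1: existence.}
Apply Lemma~\ref{lem-cauchy} to $X_n$ and $X_{n'}$. Let $n,n'\to\infty$ and then
$L\to\infty$. By Lemma~\ref{lem-approx}, $(X_n)$ is Cauchy in probability in
$\cS^0$. Pass to a subsequence that converges almost surely, and call the limit $X$.
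The $X_n$ are right-continuous, so the convergence in $L^2$ is uniform on $[0,T)$.
Hence $X$ is adapted and right-continuous in $L^2$. By \eqref{bounds}, Fatou's lemma
and weak lower semicontinuity of the norms,
\begin{equation}\label{limit}
 \E\sup_{t<T}|X(t)|_{H^j}^p<\infty,\qquad X\in\cS^j\quad\text{a.s.}
\end{equation}
By \eqref{stri} and \eqref{Fholder},
\[
 \|\Gamma F(X_n)-\Gamma F(X)\|_{\cS^0}
 \le C(\|X_n\|_Z+\|X\|_Z)^{\alpha-1}\|X_n-X\|_{\cS^0},
\]
and this tends to zero in probability by \eqref{bounds}. The moment bounds hold for
every large $p$, so $\E\sup_t|X_n-X|_2^p\to0$ by uniform integrability. Lemmas
\ref{lem-chain} and \ref{lem-kol} then show that $S\cM X_n\to S\cM X$ in
probability in $\cS^0$. Thus $X$ satisfies \eqref{mild} on $[0,T)$.

\smallskip
{\bf Step 2: regularity.}
By \eqref{limit} and \eqref{Fholder}, $F(X)\in L^{\gamma'}(0,T;W^{j,\rho'})$ almost
surely. So \eqref{stri} and \eqref{smooth} place $\Gamma F(X)$ in
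\[
 C([0,T];H^j)\cap L^q(0,T;W^{j,r})\cap L^2(0,T;H^{j+1/2}_{-1})
\]
for every Strichartz pair $(q,r)$.

The same is true of $S\cM X$. Indeed, by \eqref{limit} and Lemma~\ref{lem-kol},
$\cM X$ is almost surely H\"older continuous in $H^j$ of every order below
$\frac12$. This gives continuity and, by Lemma~\ref{lem-chain}, all pairs with
$q>2$. For the pair with $q=2$ and for the local smoothing space, apply
Lemma~\ref{lem-type2} with $f_k=\jp{\nabla}^j(G_kX)$. The term $S(\cdot)X_0$ is
covered by \eqref{stri} and \eqref{smooth}.

Consequently \eqref{mild} extends $X$ continuously to $t=T$. Also
$|X|^\alpha\in L^{\gamma'}(0,T;L^{\rho'})\subset L^1(0,T;H^{-1})$. So $X$ is an
$H^j$-solution with the stated regularity. The moment bounds follow from
\eqref{limit} and, when $j=1$, from $H^1\subset L^{2d/(d-2)}$.

\smallskip
{\bf Step 3: uniqueness.}
If $X'$ is another $H^j$-solution with paths in $Z$, apply Lemma~\ref{lem-cauchy}
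with $R=R'=0$ and let $L\to\infty$. This gives $X'=X$. It proves the uniqueness
claim in $(i)$, and also that in $(ii)$ among solutions with finite Strichartz
norms. Arbitrary $H^1$-solutions are treated in the Appendix.
\eop

\section{Appendix}

\noindent{\bf Proof of uniqueness among all $H^1$-solutions.}
We adapt the standard endpoint argument for the deterministic equation; see
\cite[Section~4.2]{C03}. Here $j=1$, and $(2,\gamma)$ is a Strichartz pair. Let
$X,X'$ be $H^1$-solutions, and put $w=X-X'$ and $U=|X|+|X'|$. For $L,\ve>0$ let
\[
 \tau=\inf\big\{t:\ |(U(t)-L)_+|_\gamma\ge\ve\ \text{ or }\ |w(t)|_{H^1}\ge L\big\}
 \wedge T .
\]
Let $\|\cdot\|_t$ denote the norm of
$L^\infty(0,t\wedge\tau;L^2)\cap L^2(0,t\wedge\tau;L^\gamma)$. Then
$\|w\|_t\le C(L)$.

The function $F(X)-F(X')$ is bounded by $C(L)|w|$ where $U\le2L$, and by
$C(U-L)_+^{\alpha-1}|w|$ elsewhere. Apply \eqref{stri} with the pair $(\infty,2)$
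to the first part and with the pair $(2,\gamma)$ to the second. This gives
\[
 \|w\|_t\le\|S(\cM X-\cM X')\|_t+C(L)\|w\|_{L^1(0,t\wedge\tau;L^2)}
 +C\ve^{\alpha-1}\|w\|_t .
\]
Fix $\ve$, independently of $L$, so that the last term can be absorbed. Doob's
inequality and Lemma~\ref{lem-type2} then give
\[
 \E\|w\|_t^2\le C(L)\,\E\int_0^{t\wedge\tau}|w|_2^2\,ds
 \le C(L)\int_0^t\E\|w\|_s^2\,ds .
\]
Hence $w=0$ up to time $\tau$. Almost surely, $U$ is continuous from $[0,T]$ to
$L^\gamma$, so $\sup_t|(U(t)-L)_+|_\gamma\to0$ as $L\to\infty$ by Dini's theorem.
Therefore $\tau=T$ for all large $L$, and $X=X'$.
\eop

\end{document}
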